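\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks

\begin{document}
\title{The Hadamard--Schwarz Constant and Eigenvalues of Fermionic $K$-Body Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that homogeneous forms over a $d$-dimensional Hilbert space obey
$\Vert\alpha_1\wedge\cdots\wedge\alpha_n\Vert\le m!\,m^{-m/2}\Vert\alpha_1\Vert\cdots\Vert\alpha_n\Vert$, where $m=\lfloor d/2\rfloor$, whatever their number and degrees. The constant is optimal, which answers a question of Iwaniec, Kauhanen, Kravetz and Scott.

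The proof rests on two bounds for fermionic $N$-particle states. We show that Yang's conjecture on the largest eigenvalue of a $K$-body operator holds up to a factor $2\sqrt K$, uniformly in $K$, $N$ and $d$, and we find the optimal dimension-free bound for $K=3$.
\end{abstract}

\section{Introduction}

Let $\h$ be a complex Hilbert space with orthonormal basis $e_1,\ldots,e_d$, and equip the Fock space $\bigwedge\h$ with the inner product for which the vectors $e_{i_1}\wedge\cdots\wedge e_{i_k}$, $i_1<\cdots<i_k$, are orthonormal. For a $k$-form $\alpha\in\bigwedge^k\h$ we write $c^*(\alpha)$ for the operator $\beta\mapsto\alpha\wedge\beta$ and $c(\alpha)$ for its adjoint. We put $c_i=c(e_i)$ and $\cN=\sum_ic_i^*c_i$.

For $1$-forms the Pauli principle gives $\Vert\alpha\wedge\beta\Vert\le\Vert\alpha\Vert\Vert\beta\Vert$, but in higher degrees this fails. One only has the \textit{Hadamard--Schwarz inequality}
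\begin{equation}\label{eq:HS}
\Vert\alpha_1\wedge\cdots\wedge\alpha_n\Vert\le C_d\,\Vert\alpha_1\Vert\cdots\Vert\alpha_n\Vert
\end{equation}
for homogeneous forms. Iwaniec, Kauhanen, Kravetz and Scott \cite{IKKS} asked for the best constant, both for prescribed degrees and overall, and found it for a class of degrees. To our knowledge the overall constant $C_d$ has remained open.\smallskip

In this paper we determine $C_d$ in every dimension. Along the way we carry an idea which Christiansen \cite{Chr25} used for $2$-body operators over to operators of higher order.

\subsubsection*{Wedge Products and $K$-Body Operators}

For $k+l+h=d$ we define
\begin{equation}
C(k,l,h)=\max\Vert\alpha\wedge\beta\Vert^2=\max\Vert\alpha\wedge\beta\wedge\eta\Vert^2,
\end{equation}
where $\alpha,\beta,\eta$ range over normalized forms of degrees $k,l,h$. This function is symmetric. Enlarging $\h$ shows that it is non-decreasing in $h$, hence in each argument.

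The $K$-body operator of a normalized $\Psi\in\bigwedge^N\h$ is defined on $\bigwedge^K\h$ by $\langle\alpha,\gamma_K^\Psi\alpha\rangle=\Vert c(\alpha)\Psi\Vert^2$, so that its trace is $\binom NK$. As observed in \cite{CLR},
\begin{equation}
\max_\Psi\Vert\gamma_K^\Psi\Vert_{\mathrm{op}}=C(K,N-K,d-N).
\end{equation}
If $d=2m$ and $p+q+r=m$, the powers of $\omega=m^{-1/2}\sum_{i=1}^me_{2i-1}\wedge e_{2i}$, which are Yang's pairing states, show that
\begin{equation}\label{eq:Y}
C(2p,2q,2r)\ge Y(p,q,r):=\frac{(p+q)!\,(p+r)!\,(q+r)!}{p!\,q!\,r!\,(p+q+r)!}.
\end{equation}
Yang \cite{Yang62} proved that equality holds for $p=1$. \textit{Yang's conjecture}, in the sharp form stated in \cite{Reuvers} (see also \cite{CLR,IKKS}), is that it always holds.

For fixed $K$, bounds of the correct order $N^{\lfloor K/2\rfloor}$ are classical \cite{Yang63,Sasaki}, and Hilbert--Schmidt bounds of the correct order were obtained in \cite{Chr24,Visconti}. The constants in these are not sharp. When $K$ is comparable to $N$, Carlen, Lieb and Reuvers \cite{CLR} point out that bounds of this type do not decide whether the pairing states can be beaten. The obstacle they identify is that $K$-forms have no canonical form for $K\ge3$.

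\subsection{Main Results}

The overall constant is as follows:

\begin{thm}\label{thm:HS}
Let $m=\lfloor d/2\rfloor$. For any $n$ and any homogeneous $\alpha_1,\ldots,\alpha_n\in\bigwedge\h$,
\[
\Vert\alpha_1\wedge\cdots\wedge\alpha_n\Vert\le\frac{m!}{m^{m/2}}\,\Vert\alpha_1\Vert\cdots\Vert\alpha_n\Vert .
\]
\end{thm}

Here $0^0=1$. Equality holds for $m$ copies of $\omega$, so $C_d=m!\,m^{-m/2}$, for real as well as complex forms. For $2$-forms in the span of the $e_{2i-1}\wedge e_{2i}$ the theorem reduces to the inequality of Carlen, Lieb and Loss for permanents \cite{CLL}, and for general $2$-forms in even dimension it follows by iterating Yang's bound \cite{CLR}. The difficulty lies in the forms of higher degree.

\subsubsection*{A Uniform Bound for $K$-Body Operators}

Let $G$ be the function obtained from $Y$ by replacing each $x!$ with $x^x$:
\begin{equation}
G(p,q,r)=\frac{(p+q)^{p+q}(p+r)^{p+r}(q+r)^{q+r}}{p^p\,q^q\,r^r\,(p+q+r)^{p+q+r}}.
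\end{equation}

\begin{thm}\label{thm:uniform}
For all $k,l,h\ge1$ it holds that $C(k,l,h)\le G(k/2,l/2,h/2)$. In particular, for all integers $p,q,r\ge1$,
\[
Y(p,q,r)\le C(2p,2q,2r)\le e\sqrt{\min(p,q,r)}\;Y(p,q,r).
\]
\end{thm}

No state can therefore exceed the value in Yang's conjecture by more than a factor $2\sqrt K$. When $K$, $N-K$ and $d-N$ grow proportionally that value is exponentially large, and the theorem shows that it has the true exponential rate. We derive the theorem from an inequality for states without fixed particle number (Proposition \ref{prop:Fock}), for which pairing states are exact optimizers.

\subsubsection*{The Optimal Bound for $3$-Body Operators}

For $K=3$ Theorem \ref{thm:uniform} is of order $N^{3/2}$, which is too large for our purpose. In this case we prove:

\begin{thm}\label{thm:three}
For all $l,h\ge0$ it holds that $C(3,l,h)\le\lfloor l/2\rfloor+1$. Equivalently, every normalized $\Psi\in\bigwedge^N\h$ with $N\ge3$ obeys
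\[
\gamma_3^\Psi\le\left\lfloor\frac{N-1}2\right\rfloor .
\]
\end{thm}

This is the best bound which is independent of $d$, since $C(3,l,2r)\ge Y(1,\lfloor l/2\rfloor,r)$, which tends to $\lfloor l/2\rfloor+1$ as $r\to\infty$.

\subsubsection*{The Method and What Remains Open}

We use two ideas. The first, which resembles a step in \cite{Chr25}, is to obtain an operator inequality by discarding a sum of squares, with coefficients chosen so that nothing is lost on pairing states. The second, which we take from \cite{Chr25}, is to evaluate a cross term by the eigenvector equation, which bounds occupation numbers of $\Psi$ from below. The second idea gives Theorem \ref{thm:three} and Proposition \ref{prop:recursion}. For Theorem \ref{thm:uniform} we apply the first infinitely often, alternating it with a partial transposition. Partial transposition was used for a related problem on antisymmetric tensors in \cite{CSW}, and the fermionic version we need is essentially that of \cite{SSR}.

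We do not prove Yang's conjecture itself: our argument cannot remove the square root in Theorem \ref{thm:uniform}. The problem of \cite{IKKS} for general prescribed degrees, which contains the conjecture, is thus not settled here.

\section{Proof of Theorem \ref{thm:HS}}

In this section we assume Theorems \ref{thm:uniform} and \ref{thm:three}. Their proofs use nothing from it except equations \eqref{eq:EL} and \eqref{eq:additive}.

Let $\alpha,\beta$ be normalized optimizers for $\Lambda=C(k,l,h)$ and put $\Psi=\Lambda^{-1/2}\alpha\wedge\beta$. Each of $\alpha,\beta$ is a top singular vector for multiplication by the other, so
\begin{equation}\label{eq:EL}
\langle\Psi,\alpha'\wedge\beta\rangle=\sqrt\Lambda\,\langle\alpha,\alpha'\rangle,\qquad
\langle\Psi,\alpha\wedge\beta'\rangle=\sqrt\Lambda\,\langle\beta,\beta'\rangle
\end{equation}
for all $\alpha',\beta'$. A $1$-body operator $T=\sum T_{ij}c_i^*c_j$ is a derivation of $\bigwedge\h$, whence
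\begin{equation}\label{eq:additive}
\langle\Psi,T\Psi\rangle=\langle\alpha,T\alpha\rangle+\langle\beta,T\beta\rangle .
\end{equation}
These equations allow us to lower a degree by one:

\begin{prop}\label{prop:recursion}
For $k\ge1$ and $d=k+l+h$,
\[
C(k,l,h)\le\frac{k+l}k\Big(1-\frac ld\Big)\,C(k-1,l,h).
\]
\end{prop}

\textbf{Proof:} For normalized $f\in\h$ let $P=c^*(f)c(f)$, $x=\langle\alpha,P\alpha\rangle$ and $y=\langle\beta,P\beta\rangle$. By \eqref{eq:EL},
\[
\sqrt\Lambda\,x=\langle\Psi,P\alpha\wedge\beta\rangle=\langle c(f)\Psi,\,c(f)\alpha\wedge(1-P)\beta\rangle .
\]
Both $c(f)\alpha$ and $(1-P)\beta$ are forms over $f^\perp$, and $\Vert c(f)\Psi\Vert^2=x+y$ by \eqref{eq:additive}. Hence
\[
\Lambda x^2\le(x+y)\,x\,(1-y)\,C(k-1,l,h).
\]
By the Toeplitz--Hausdorff theorem the possible pairs $(x,y)$ form a convex set. Their average over an orthonormal basis is $(k/d,l/d)$, so some $f$ realizes this pair, and the claim follows.
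$\hfill\square$\medskip

Since $C(1,l,h)=1$, this recovers Yang's bound $C(2,2q,2r)\le1+\frac{qr}{q+r+1}$. It extends to odd degrees in the usual way. Write a $2$-form in its canonical form $\sum\lambda_iu_i\wedge v_i$ with orthonormal $u_i,v_i$ \cite{Yang62}. Multiplication by it leaves the unpaired occupied modes unchanged. Once these are fixed we are left with the even problem, with parameters at most $q=\lfloor l/2\rfloor$ and $r=\lfloor h/2\rfloor$. As the bound increases in both parameters,
\begin{equation}\label{eq:two}
C(2,l,h)\le\frac{(q+1)(r+1)}{q+r+1}.
\end{equation}

We now fix normalized $\alpha_1,\ldots,\alpha_n$ with non-zero product. Adjoining a normalized form of complementary degree, we may assume that the degrees sum to $d$. Forms of degree $0$ can be dropped. If some $\alpha_i$ has degree $1$, we restrict the others to its orthogonal complement and use induction on $d$, as $m!\,m^{-m/2}$ is non-decreasing. So assume that all degrees are at least $2$.

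We sort the forms into \textit{blocks}. Each form of even degree is a block. If $d$ is odd, an odd form of largest degree is also a block. The remaining odd forms are grouped into blocks of two. A block of total degree $2p$ or $2p+1$ has \textit{size} $p$, so the sizes sum to $m$. If there is only one block the product has norm at most $1$, so assume that there are several.

Let $M$ denote the squared norm of the product of the forms in a block. For a single form $M=1$, and for a pair of size $p$ we have $M\le M_p$, where
\begin{equation}\label{eq:M}
M_3=2,\quad M_4=3,\quad M_5=\tfrac{27}2e^{-5/m},\quad M_6=27,\quad M_p=2^p\ \ (p\ge7).
\end{equation}
Indeed, a pair containing a $3$-form has $M\le p-1$ by Theorem \ref{thm:three}. Two applications of Proposition \ref{prop:recursion} followed by Theorem \ref{thm:three} give
\[
M\le\tfrac{27}2\big(1-\tfrac5d\big)\big(1-\tfrac5{d-1}\big)\le M_5\qquad\text{and}\qquad M\le\tfrac{12}5\cdot\tfrac{11}4\cdot4\le M_6
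\]
for the degrees $(5,5)$ and $(5,7)$, respectively. Finally $G(x,y,r)$ increases in $r$, with limit $(x+y)^{x+y}x^{-x}y^{-y}\le2^{x+y}$, so Theorem \ref{thm:uniform} always gives $M\le2^p$.

We will compare each block with the corresponding number of copies of $\omega$. Put
\begin{equation}
D_p=\Vert\omega^p\Vert^2=\prod_{i=1}^p\frac{i(m+1-i)}m=p!\prod_{i=0}^{p-1}\Big(1-\frac im\Big).
\end{equation}
Every factor in the first product is at least $1$, and $D_pD_{m-p}=D_m=(m!)^2m^{-m}$.

\begin{prop}\label{prop:ends}
A block of size $p\le m-1$ has $M\le D_p$. If $2\le p\le m-2$, then $M\le\frac67D_p$.
\end{prop}

\textbf{Proof:} For single forms this follows from $D_p\ge1$ and, if $p\ge2$, $D_p\ge2-2/m$. Consider a pair of degrees $k\le k'$. If $m=p+1$ then $d-2p\le3$, so by Theorem \ref{thm:three}
\[
M\le C(k,k',3)\le\frac{p+1}2\le\Big(\frac32\Big)^{p-1}\le D_p .
\]
If $m\ge p+2$ then $D_p\ge\frac12p!\,(p+2)!\,(p+2)^{-p}$. For $p=3,\ldots,7$ this exceeds $2.8$, $6.6$, $17$, $55$ and $191$, and from there on the ratio of consecutive values is at least $(p+1)/e>2$. Now compare with \eqref{eq:M}.
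$\hfill\square$\medskip

Reordering the forms only affects the sign of the product. We place first the unpaired odd form if $d$ is odd, and a block of largest size if $d$ is even. We place last a largest of the remaining blocks. For any other block, of size $p$, let $q$ and $r$ be the total sizes of the blocks before and after it. Then
\begin{equation}\label{eq:order}
p+q+r=m,\qquad q\ge1,\qquad r\ge p,
\end{equation}
and the preceding forms have total degree $l\in\{2q,2q+1\}$.

\begin{prop}\label{prop:interior}
Multiplication by such a block, acting on $l$-forms, has squared norm at most
\[
Q:=\frac{D_{p+q}}{D_q}=\prod_{i=1}^p\frac{(q+i)(r+i)}m,
\]
unless $p=2$ and $q=r$, in which case the squared norm is at most $\frac76Q$.
\end{prop}

\textbf{Proof:} For $p=1$ this is \eqref{eq:two}. For $p=2$, Proposition \ref{prop:recursion} and Theorem \ref{thm:three} give
\[
C(4,l,2r)\le\frac{(2q+5)(2r+4)}{8m}\big(\min(q,r)+1\big)=\frac{1+\frac1{2q+4}}{1+\frac{|q-r|}m}\,Q .
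\]
The last fraction is at most $\frac76$. If $q\ne r$ it is at most $1$, as then $m\le(2q+4)|q-r|$.

For a pair of $3$-forms we apply Theorem \ref{thm:three} to each in turn, which gives the bound $\min(q+1,r+2)\min(q+3,r+1)$. This is at most $Q$ if
\[
m^{-3}\max(q+1,r+2)\max(q+3,r+1)\,(q+2)(r+3)\ge1,\qquad m=q+r+3 .
\]
The left-hand side increases in $r$ for $r\ge q+2$ and in $q$ for $q\ge r+1$. It therefore suffices to check $r=q$, $r=q\pm1$ and $r=q+2$. With $j=\min(q,r)\ge1$ these cases read
\begin{align*}
(j+2)^2(j+3)^2&\ge(2j+3)^3,\\
(j+2)(j+3)^2(j+4)&\ge(2j+4)^3,\\
(j+2)(j+3)(j+4)(j+5)&\ge(2j+5)^3,
\end{align*}
and all three are verified by expansion.

For the remaining blocks, Theorem \ref{thm:uniform} and the monotonicity of $G$ give the bound $M\,G(p,q+\frac12,r)$. Define
\[
g(y)=\log\frac{(y+p)^{y+p}}{y^y}=\int_0^p\big(1+\log(y+t)\big)\,dt,
\]
so that, with $s=q+r=m-p$,
\[
\log G(p,q+\tfrac12,r)=g(q+\tfrac12)+g(r)-g(s+\tfrac12)-p\log p .
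\]
Concavity of the logarithm gives $g(y+\frac12)\le p+\sum_{i=1}^p\log(y+i)$. The derivative $g'(y)=\log(1+p/y)$ is decreasing and convex, and $r\le s-1$, so
\[
\big(g(r+\tfrac12)-g(r)\big)+\big(g(s+\tfrac12)-g(s)\big)\ge\tfrac12g'(s-\tfrac12)+\tfrac12g'(s+\tfrac12)\ge\log\frac ms .
\]
Combining these, and writing $x=p/m$, we find
\begin{equation}\label{eq:loss}
\log\frac{M\,G(p,q+\frac12,r)}Q\le\underbrace{\log M+p\log\frac ep}_{=:L_1}+\underbrace{p+(m-p+1)\log(1-x)}_{=:L_2}.
\end{equation}
By \eqref{eq:order} we have $x<\frac12$, and expanding the logarithm gives
\[
L_2=\sum_{j=1}^\infty\frac{p-j-1}{j(j+1)}\,x^j\le(p-2)(1-\log2).
\]
For $p\le5$ we instead bound $L_2$ by the positive terms of the series. For a pair of degrees $(3,5)$ our choice of the first block ensures that $q\ge2$, so that $m\ge10$ and $x\le\frac25$. With \eqref{eq:M} we obtain the following upper bounds:
\[
\begin{array}{l|ll}
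\text{block}&L_1&L_2\\\hline
\text{a $6$-form}&-0.29&0.25\\
\text{an $8$-form}&-1.54&0.55\\
\text{degrees }(3,5)&-0.44&0.43\\
p=5&-0.44-x&0.35+x\\
p=6&-1.45&1.23\\
p=7&-1.76&1.54\\
p\ge8&-0.38\,p&0.31\,p
\end{array}
\]
In every case $L_1+L_2<0$.
$\hfill\square$\medskip

To conclude Theorem \ref{thm:HS}, let the first and last blocks have sizes $p$ and $p'$. We multiply the first block by the intermediate ones in order, and pair the result with the last block by the Cauchy--Schwarz inequality, the degrees being complementary. Propositions \ref{prop:ends} and \ref{prop:interior} give
\[
\Vert\alpha_1\wedge\cdots\wedge\alpha_n\Vert^2\le D_p\cdot\frac{D_{m-p'}}{D_p}\cdot D_{p'}=D_m .
\]
The exceptional factor $\frac76$ does not affect this. It occurs at most once, because $q-r$ strictly increases from block to block. If it does occur then $2\le p'\le m-3$, and the last block supplies a factor $\frac67$.

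\section{Proof of Theorem \ref{thm:uniform}}

We say that a vector of $\bigwedge\h$ has \textit{definite parity} if it is an eigenvector of $(-1)^\cN$. Our aim is the following:

\begin{prop}\label{prop:Fock}
Let $\nu_1,\nu_2,\nu_3>0$ have sum $1$, and put $\sigma_j=\nu_j(1-\nu_j)$ and $\Pi=\prod_j(1-\nu_j)$. If $\alpha$ and $\beta$ each have definite parity, then
\[
\big\Vert\sigma_3^{(d-\cN)/4}\big(\sigma_1^{\cN/4}\alpha\wedge\sigma_2^{\cN/4}\beta\big)\big\Vert\le\Pi^{d/4}\,\Vert\alpha\Vert\Vert\beta\Vert .
\]
\end{prop}

For even $d$, equality holds when $\alpha$ and $\beta$ are the pairing states
\[
\bigwedge_{i=1}^{d/2}\big(\sqrt{1-\nu_j}+\sqrt{\nu_j}\,e_{2i-1}\wedge e_{2i}\big),\qquad j=1,2,
\]
since each pair of modes then contributes the factor $\nu_3\Pi+(1-\nu_3)\Pi=\Pi$ to the squared norm.

We work on $\bigwedge(\h\oplus\h)$, with annihilation operators $a_i$ and $b_i$ for the two summands. We write $\alpha\otimes\beta$ for the wedge product of $\alpha$, placed in the first summand, and $\beta$, placed in the second. For $w=(w_0,w_1,w_2,w_3)\in[0,\infty)^4$ choose $s,t\in\mathbb C$ with
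\begin{equation}\label{eq:st}
|s|=|t|,\qquad st=w_1w_2-w_0w_3,
\end{equation}
and define the mutually commuting operators
\begin{align*}
W_i={}&w_0\,a_ia_i^*b_ib_i^*+w_1\,a_i^*a_ib_ib_i^*+w_2\,a_ia_i^*b_i^*b_i+w_3\,a_i^*a_ib_i^*b_i\\
&+s\,a_i^*b_i+t\,b_i^*a_i .
\end{align*}
On the states with zero, one and two particles in the modes $a_i,b_i$, the operator $W_i$ acts as
\begin{equation}\label{eq:blocks}
w_0\oplus\begin{pmatrix}w_1&s\\t&w_2\end{pmatrix}\oplus w_3 .
\end{equation}
Finally let
\[
\cB(w)=\max\big|\langle\alpha\otimes\beta,W_1\cdots W_d\,\alpha\otimes\beta\rangle\big|,
\]
the maximum being over normalized $\alpha,\beta$ of definite parity. Replacing $\alpha$ by $e^{\mathrm i\theta\cN}\alpha$ changes $(s,t)$ into $(e^{-\mathrm i\theta}s,e^{\mathrm i\theta}t)$, so $\cB(w)$ does not depend on the choice in \eqref{eq:st}. It is continuous in $w$, and $\cB(1,1,1,1)=1$.

The fermionic signs enter through the following symmetry:

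\begin{prop}\label{prop:transpose}
It holds that $\cB(w_0,w_1,w_2,w_3)=\cB(w_2,w_3,w_0,w_1)$.
\end{prop}

\textbf{Proof:} Expand $W_1\cdots W_d$ into monomials $X_1\cdots X_dY_1\cdots Y_d$, where $X_i$ involves only $a_i,a_i^*$ and $Y_i\in\{b_ib_i^*,b_i^*b_i,b_i,b_i^*\}$. Let $n$ be the number of $Y_i$ of degree one, which is also the total power of $s$ and $t$ in the coefficient. As $\alpha$ and $\beta$ have definite parity, the expectation of the monomial vanishes for odd $n$. For even $n$ it equals $\langle\alpha,X_1\cdots X_d\alpha\rangle\langle\beta,Y_1\cdots Y_d\beta\rangle$.

Let $J$ be the anti-unitary particle-hole transformation, with $Jc_iJ^{-1}=c_i^*$. It permutes the vectors of definite parity. The expectation of a monomial in $J\beta$ equals the expectation in $\beta$ of the same monomial written in reverse order. Reversal exchanges $b_ib_i^*$ with $b_i^*b_i$, and restoring the order of the modes costs the sign $(-1)^{n(n-1)/2}$, which is $\mathrm i^n$ for even $n$. Replacing $\beta$ by $J\beta$ thus has the same effect as replacing $(w;s,t)$ by $(w_2,w_3,w_0,w_1;\mathrm is,\mathrm it)$. These parameters again obey \eqref{eq:st}.
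$\hfill\square$\medskip

We now restrict to a two-parameter family of weights adapted to the pairing states above. For $\nu_1,\nu_2\in(0,1)$ put
\[
\pi_0=(1-\nu_1)(1-\nu_2),\quad\pi_1=\nu_1(1-\nu_2),\quad\pi_2=(1-\nu_1)\nu_2,\quad\pi_3=\nu_1\nu_2,
\]
so that $\pi_0\pi_3=\pi_1\pi_2$, and let $\delta=\pi_1-\pi_2$ and $\varepsilon=\pi_0-\pi_3$. For positive $U\ge|\delta|$ and $V\ge|\varepsilon|$ define
\[
x_0=\frac{V+\varepsilon}{2\sqrt V},\quad x_1=\frac{U+\delta}{2\sqrt U},\quad x_2=\frac{U-\delta}{2\sqrt U},\quad x_3=\frac{V-\varepsilon}{2\sqrt V},
\]
and write $\cB[U,V]$ for $\cB(w)$ with $w_j=x_j/\sqrt{\pi_j}$.

\begin{prop}\label{prop:step}
The following hold:
\begin{enumerate}
\item[(i)] If $V=1-\delta^2/U$ and $U':=1-\varepsilon^2/V\ge U$, then $\cB[U,V]\le\cB[U',V]$.
\item[(ii)] If $U=1-\varepsilon^2/V$ and $V':=1-\delta^2/U\ge V$, then $\cB[U,V]\le\cB[U,V']$.
\end{enumerate}
\end{prop}

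\textbf{Proof:} For (i), let primes mark the quantities belonging to $(U',V)$, and put
\[
z=\tfrac12\sqrt{U'-U},\qquad z'=\frac{\delta z}{\sqrt{UU'}} .
\]
From $4x_0x_3=V-\varepsilon^2/V$, $4x_1x_2=U-\delta^2/U$ and the hypotheses we get
\begin{equation}\label{eq:identities}
x_0x_3-x_1x_2=z^2,\qquad x_1'x_2'-x_0x_3=z'^2,\qquad x_1x_2'-x_1'x_2=2zz' .
\end{equation}
Consider the matrices
\[
R=\begin{pmatrix}x_1&z\\z&-x_2\end{pmatrix},\qquad R'=\begin{pmatrix}x_1'&z'\\z'&x_2'\end{pmatrix}.
\]
By \eqref{eq:identities} we have $\det R'=x_0x_3=-\det R$ and $\det(R'\pm R)=0$. Also $\operatorname{tr}(R'\pm R)=\sqrt{U'}\pm\delta/\sqrt U\ge0$. Hence $R'\pm R\ge0$.

Let $\kappa=(\pi_1\pi_2)^{-1/4}$. By \eqref{eq:identities}, condition \eqref{eq:st} allows the choices $s=-t=\kappa z$ for $W_i$ and $s=t=\kappa z'$ for $W_i'$. Put $Z_i=1-2b_i^*b_i$ and $\Delta=\operatorname{diag}(\pi_1^{-1/4},\pi_2^{-1/4})$. In the decomposition \eqref{eq:blocks},
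\[
Z_iW_i=w_0\oplus\Delta R\Delta\oplus(-w_3),\qquad W_i'=w_0\oplus\Delta R'\Delta\oplus w_3 .
\]
The operators $\frac12(W_i'\pm Z_iW_i)$ are therefore non-negative. Their square roots $S_{i,\pm}$ commute for different $i$, so we have the sum of squares identity
\begin{equation}\label{eq:SOS}
\prod_iW_i'\pm\prod_iZ_iW_i=2\sum_I\Big(\prod_{i\in I}S_{i,-}\prod_{i\notin I}S_{i,+}\Big)^2\ge0,
\end{equation}
where $I$ runs over the subsets of $\{1,\ldots,d\}$ of even size for the upper sign and of odd size for the lower sign. Since $\beta$ has definite parity, $\prod_iZ_i$ acts on $\alpha\otimes\beta$ as $\pm1$. Taking the expectation of \eqref{eq:SOS} proves (i).

The permutation of the weights in Proposition \ref{prop:transpose} amounts to replacing $(\nu_2,\delta,\varepsilon,U,V)$ by $(1-\nu_2,-\varepsilon,-\delta,V,U)$. Thus (ii) follows from (i).
$\hfill\square$\medskip

\textbf{Proof of Proposition \ref{prop:Fock}:} Here $\varepsilon=\nu_3>0$ and $\delta=\nu_1-\nu_2$. Define
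\[
V_0=\varepsilon,\qquad U_n=1-\varepsilon^2/V_n,\qquad V_{n+1}=1-\delta^2/U_n .
\]
Since $U_0=\nu_1+\nu_2\ge|\delta|$ we have $V_1\ge1-U_0=V_0$, and by induction both sequences are non-decreasing. Proposition \ref{prop:step} then gives
\[
\cB[U_0,V_0]\le\cB[U_0,V_1]\le\cB[U_1,V_1]\le\cB[U_1,V_2]\le\cdots .
\]
The point $U_*=(\sqrt{\pi_1}+\sqrt{\pi_2})^2$, $V_*=(\sqrt{\pi_0}+\sqrt{\pi_3})^2$ is fixed by the recursion, and $V_*>\varepsilon$. So $V_n$ converges to a solution $V\in[\varepsilon,V_*]$ of $(1-V)(V-\varepsilon^2)=\delta^2V$. The two solutions are $V_*$ and $\varepsilon^2/V_*<\varepsilon$, hence $(U_n,V_n)\to(U_*,V_*)$. At this point all four weights equal $1$, and we conclude that $\cB[U_0,V_0]\le1$.

The weights belonging to $(U_0,V_0)$ are
\[
w_0=\sqrt{\sigma_3/\Pi},\qquad w_1=\sqrt{\sigma_1/\Pi},\qquad w_2=\sqrt{\sigma_2/\Pi},\qquad w_3=0 .
\]
Take $s=t=\sqrt{w_1w_2}$, and let $\Gamma:\bigwedge(\h\oplus\h)\to\bigwedge\h$ be the algebra homomorphism induced by $(f_1,f_2)\mapsto(\sqrt{w_1}f_1+\sqrt{w_2}f_2)/\sqrt{w_0}$. Comparing with \eqref{eq:blocks} mode by mode shows that $W_1\cdots W_d=w_0^d\,\Gamma^*\Gamma$. For normalized $\alpha,\beta$ we therefore have
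\[
1\ge w_0^d\,\Vert\Gamma(\alpha\otimes\beta)\Vert^2=\Pi^{-d/2}\big\Vert\sigma_3^{(d-\cN)/4}\big(\sigma_1^{\cN/4}\alpha\wedge\sigma_2^{\cN/4}\beta\big)\big\Vert^2 .
\]
$\hfill\square$\medskip

To conclude Theorem \ref{thm:uniform} we apply Proposition \ref{prop:Fock} to forms of degrees $k$ and $l$, with $(\nu_1,\nu_2,\nu_3)=(k,l,h)/d$. This yields
\[
C(k,l,h)\le\Pi^{d/2}\sigma_1^{-k/2}\sigma_2^{-l/2}\sigma_3^{-h/2}=G(k/2,l/2,h/2).
\]
For the comparison with $Y$, note that $\varphi(x)=\frac{(q+x)(r+x)}{q+r+x}$ is increasing on $[0,\infty)$, so
\[
G(p,q,r)=\Big(\frac ep\Big)^p\exp\int_0^p\log\varphi(x)\,dx\le\Big(\frac ep\Big)^p\prod_{i=1}^p\varphi(i)=p!\Big(\frac ep\Big)^pY(p,q,r).
\]
As $p!\,(e/p)^p\le e\sqrt p$, the second claim follows by symmetry and \eqref{eq:Y}.

\section{Proof of Theorem \ref{thm:three}}

We use induction on $l$, the cases $l\le1$ being clear. Let $l\ge2$, and let $\alpha,\beta,\Psi$ be as in \eqref{eq:EL} for $\Lambda=C(3,l,h)$. Define
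\[
A=c(\alpha),\qquad B_i=c(c_i\alpha),\qquad H=\sum_{i=1}^dB_i^*B_i .
\]
Each $B_i$ annihilates a pair of particles. Although $H$ is a $2$-body operator, it has the same additivity property as the $1$-body operators:

\begin{prop}\label{prop:sumrule}
It holds that $\langle\Psi,H\Psi\rangle=\langle\alpha,H\alpha\rangle+\langle\beta,H\beta\rangle>0$.
\end{prop}

\textbf{Proof:} Write $A^*=\frac16\sum\alpha_{ijk}c_i^*c_j^*c_k^*$ with antisymmetric coefficients, so that $B_i^*=\frac12\sum_{j,k}\alpha_{ijk}c_j^*c_k^*$. We normal order $AA^*$. The term without contractions is $-A^*A$, the nine single contractions sum to $H$, the double contractions form a $1$-body operator $T$, and the full contractions give $\Vert\alpha\Vert^2=1$. Thus
\begin{equation}\label{eq:anticommutator}
AA^*+A^*A=1+T+H .
\end{equation}
Since $\alpha$ has odd degree, $A^2=0$. By \eqref{eq:EL} we have $A\Psi=\sqrt\Lambda\,\beta$ as well as $A^*\beta=\sqrt\Lambda\,\Psi$, and so $A\beta=0$ and $A^*\Psi=0$. Also $A^*\alpha=0$ and $\Vert A\alpha\Vert=1$. The expectations of $T+H$ in $\Psi$, $\beta$ and $\alpha$ are therefore $\Lambda-1$, $\Lambda-1$ and $0$. Subtracting \eqref{eq:additive} gives the identity.

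For positivity, note that $\sum_i\langle e_i,B_i\alpha\rangle=\sum_i\Vert c_i\alpha\Vert^2=3$, so some $B_i\alpha$ is non-zero.
$\hfill\square$\medskip

It remains to bound the pair occupations $\Vert B_i\Psi\Vert^2$ from below. As $B_i^*$ is multiplication by a form of even degree, \eqref{eq:EL} gives
\begin{align*}
\sqrt\Lambda\,\Vert B_i\alpha\Vert^2&=\langle\Psi,B_i^*B_i\alpha\wedge\beta\rangle=\langle B_i\Psi,B_i\alpha\wedge\beta\rangle,\\
\sqrt\Lambda\,\Vert B_i\beta\Vert^2&=\langle\Psi,\alpha\wedge B_i^*B_i\beta\rangle=\langle B_i\Psi,\alpha\wedge B_i\beta\rangle .
\end{align*}
Here $B_i\alpha$ is a $1$-form and $B_i\beta$ is an $(l-2)$-form. By the Cauchy--Schwarz inequality, the Pauli principle and the induction hypothesis,
\[
\Lambda\Vert B_i\alpha\Vert^2\le\Vert B_i\Psi\Vert^2,\qquad\Lambda\Vert B_i\beta\Vert^2\le\lfloor l/2\rfloor\,\Vert B_i\Psi\Vert^2 .
\]
Adding these, summing over $i$ and using Proposition \ref{prop:sumrule}, we arrive at
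\[
\Lambda\,\langle\Psi,H\Psi\rangle\le\big(\lfloor l/2\rfloor+1\big)\langle\Psi,H\Psi\rangle .
\]
Division by $\langle\Psi,H\Psi\rangle>0$ proves Theorem \ref{thm:three}.

\end{document}
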